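\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Fcan}{\mathcal{F}^{\rm can}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\Tfc}{T_{\rm fc}}
\newcommand{\rfc}{\rho_{\rm fc}}
\newcommand{\kc}{\kappa_{\rm c}}
\newcommand{\sic}{\sigma_{\rm c}}

\title[The critical temperature of the Bogoliubov functional]{The Bogoliubov free energy functional. A short derivation of the critical temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Napi\'orkowski, Reuvers and Solovej proved that the canonical Bogoliubov free energy functional of a dilute three-dimensional Bose gas has critical temperature $\Tfc(1+h_1\rho^{1/3}a+o(\rho^{1/3}a))$, where $h_1$ tends to $1.49$ as $\int V\to8\pi a$. We give a short, self-contained proof of this theorem. The exchange energy is absorbed into an effective mass, up to a non-negative remainder, and a single variation of the minimizer supplies all the a priori information that is needed. The argument also reduces the error term to $O(\rho^{2/3}a^2)$.
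\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In units where $\hbar=2m=k_B=1$, an ideal Bose gas of density $\rho$ has a condensate precisely at temperatures below
\begin{equation}\label{Tfc}
\Tfc=4\pi\zeta(3/2)^{-2/3}\rho^{2/3}.
\end{equation}
In which direction, and how far, does a repulsive pair potential $V$ move this threshold? If the gas is dilute, meaning that the scattering length $a$ of $V$ satisfies $\rho^{1/3}a\ll1$, the expected answer is
\begin{equation}\label{shift}
T_{\rm c}=\Tfc\big(1+h\rho^{1/3}a+o(\rho^{1/3}a)\big)
\end{equation}
with $h>0$. A pseudopotential calculation of Lee and Yang \cite{LeeYan} leads to $h=1.79$, while simulations give $h\approx1.3$ \cite{ArnMoo,KasProSvi}. For the many-body Hamiltonian, \eqref{shift} has not been proved. Seiringer and Ueltschi \cite{SeiUel} bounded the relative shift from above by a multiple of $(\rho^{1/3}a)^{1/2}$, and Nam, Nguyen, Stuhl and Suhov \cite{NamNguStuSuh} recently lowered the constant in that bound.

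More can be said if the Gibbs variational principle is restricted to quasi-free states with a condensate. This restriction goes back to Critchley and Solomon \cite{CriSol}, and it produces the \textit{Bogoliubov free energy functional}. Napi\'orkowski, Reuvers and Solovej showed that the functional has minimizers and a phase transition \cite{NRS1}. Their main theorem on the dilute limit \cite[Theorem 8]{NRS2} establishes \eqref{shift} for this model, with a coefficient that depends on $\int V/a$ and tends to $1.49$ as $\int V\to8\pi a$. They treated two dimensions along the same lines in \cite{NRS3}.

The proof in \cite{NRS2}, which is the only one we know of, is long. It compares the functional with a simplified one, and controls the difference on the unknown minimizer through several rounds of a priori estimates. The transition is first confined to a window by passing to the grand canonical problem and the convex hull of the free energy. A further argument is then needed to show that a condensate which is small in fact vanishes.

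In this paper we prove the same theorem without those steps, and with the error $O(\rho^{2/3}a^2)$ in \eqref{shift}. No result of \cite{NRS1,NRS2} is used in the proof. The grand canonical critical temperature and the free energy expansions, which are the other results of \cite{NRS2}, are not revisited.

Several of the ideas have earlier sources. Convexity at fixed condensate density is observed in \cite{NRS1}. Completing the square around a multiple of the scattering solution is taken from \cite{NRS2}, which builds on Erd\H{o}s, Schlein and Yau \cite{ErdSchYau}. The scaling near the transition and the limiting energy \eqref{f} are also those of \cite{NRS2}. Our trial states are Gibbs states of Bogoliubov's quadratic Hamiltonians \cite{Bog}, and similar two-parameter families appear in \cite{BijSto,NRS2}. That exchange produces an effective mass is familiar in physics, see e.g.\ \cite[Appendix C]{Yuk}; what we exploit is that the error in this approximation has a sign. Finally, Lemma \ref{lem:apriori} is a canonical version of the Euler--Lagrange bound in Step 1 of \cite[Section 5.5]{NRS2}. Its error vanishes with the condensate, and this allows it to replace all the other a priori estimates.

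\section{The Bogoliubov free energy functional}
In momentum integrals, $dp$ will denote Lebesgue measure on $\mathbb{R}^3$ divided by $(2\pi)^3$. Thus $\widehat{f}(p)=\int f(x)e^{-ipx}dx$, and the inverse transform is $\check{g}(x)=\int g(p)e^{ipx}dp$.

A state of the model is a triple $(\gamma,\alpha,\rho_0)$ consisting of a momentum distribution $\gamma$, a real pairing function $\alpha$ and a condensate density $\rho_0$. We call it \textit{admissible} if
\[
0\leq\gamma\in L^1((1+p^2)dp),\qquad\alpha^2\leq\gamma(\gamma+1),\qquad\rho_0\geq0.
\]
Its density is $\rho=\rho_0+\rho_\gamma$, where $\rho_\gamma=\int\gamma\,dp$. Its entropy is $S(\gamma,\alpha)=\int s(\beta(p))dp$, where
\[
\beta=\sqrt{(\gamma+\tfrac12)^2-\alpha^2},\qquad s(\beta)=(\beta+\tfrac12)\ln(\beta+\tfrac12)-(\beta-\tfrac12)\ln(\beta-\tfrac12).
\]
The canonical functional at temperature $T\geq0$ is
\begin{equation}\label{functional}
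\begin{aligned}
\Fcan(\gamma,\alpha,\rho_0)&=\int p^2\gamma\,dp-TS(\gamma,\alpha)+\frac12\hV(0)\rho^2+\rho_0\int\hV(\gamma+\alpha)\,dp\\
&\quad+\frac12\iint\hV(p-q)\big(\gamma(p)\gamma(q)+\alpha(p)\alpha(q)\big)\,dp\,dq.
\end{aligned}
\end{equation}
A \textit{minimizing triple} at $(T,\rho)$ is one that minimizes \eqref{functional} among the admissible triples of density $\rho$.

We take $V\geq0$ radial and not identically zero, with $V,\hV\in L^1$. Let $w$ solve $-\Delta w+\frac12Vw=0$ with $w\to1$ at infinity. Then $w$ is radial, $0\leq w\leq1$ by the maximum principle, and the scattering length is given by $8\pi a=\int Vw$ (see \cite[Appendix C]{LSSY}). In particular,
\[
\nu:=\hV(0)/a\geq8\pi.
\]
We also assume that, for some constant $K$, all partial derivatives of order $n$ satisfy
\begin{equation}\label{assumption}
\|\partial^n\hV\|_\infty\leq Ka^{n+1},\qquad0\leq n\leq3.
\end{equation}
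These conditions are among the hypotheses of \cite{NRS2}. Under the full set of those hypotheses, which includes $\hV\geq0$, minimizing triples exist for all $T$ and $\rho$ \cite{NRS1}. Our theorem is a statement about every minimizing triple, so existence plays no role in its proof.

\section{Main result and sketch of proof}
\subsection{The critical temperature}
For $\sigma,\kappa>0$, let
\begin{equation}\label{Q}
Q(\sigma,\kappa)=\frac{\kappa^2}{4\sigma}+\frac\kappa4+\frac\sigma{12}+\frac{\sigma+\kappa}{2(\sigma+\kappa+2)},\qquad\Lambda(\kappa)=\min_{\sigma>0}Q(\sigma,\kappa).
\end{equation}
By Lemma \ref{lem:limit} below, the equation $\Lambda(\kappa)=\nu/8\pi$ has exactly one solution $\kc(\nu)$ for each $\nu\geq8\pi$. We set
\begin{equation}\label{h1}
h_1(\nu)=\frac{4\pi}{3}\zeta(3/2)^{-4/3}\kc(\nu).
\end{equation}

\begin{theorem}[Canonical critical temperature]\label{thm:main}
There are constants $C,\epsilon_0>0$, depending only on $K$, such that for $0<\rho^{1/3}a\leq\epsilon_0$ and all $T\geq0$, every minimizing triple $(\gamma,\alpha,\rho_0)$ at $(T,\rho)$ satisfies
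\begin{enumerate}
\item $\rho_0\neq0$ if $T<\Tfc\big(1+h_1(\nu)\rho^{1/3}a-C\rho^{2/3}a^2\big)$;
\item $\rho_0=0$ if $T>\Tfc\big(1+h_1(\nu)\rho^{1/3}a+C\rho^{2/3}a^2\big)$.
\end{enumerate}
The function $h_1$ is continuous and strictly increasing on $[8\pi,\infty)$, and
\[
1.487<\lim_{\nu\to8\pi}h_1(\nu)<1.491.
\]
\end{theorem}

\subsection{Set-up of the paper}
The transition is decided by energies of order $T^4a^3$, and the momentum dependence of the exchange term contributes at this order. In Subsection \ref{sec:mass} we write this contribution as a change of the particle mass plus a non-negative remainder. The remainder can be dropped in lower bounds, so it only has to be estimated on explicit trial states.

In Subsection \ref{sec:apriori} we move a few particles out of the condensate. This shows that, in a condensed minimizer, $\rho_\gamma$ falls short of the free critical density by at most about $T\sqrt{\rho_0a}$. That one inequality excludes condensation at high temperatures. Near the transition it bounds a non-zero $\rho_0$ from above \emph{and} from below.

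Subsection \ref{sec:quadratic} introduces the trial states; their asymptotics are computed in Appendix \ref{app}. In Subsection \ref{sec:energy}, completing a square gives an inequality that these states saturate, and hence both a lower and an upper bound on the energy. A single pair $(\gamma,\alpha)$ at each temperature serves as trial state for all densities above the critical one. The resulting problem in one variable is solved in Subsection \ref{sec:limit}, and Subsection \ref{sec:proof} concludes.

\section{Proof of the main result}
Rescaling lengths by $a$ replaces $V(x)$, $\rho$ and $T$ by $a^2V(ax)$, $\rho a^3$ and $Ta^2$, and preserves \eqref{assumption}. We therefore set $a=1$, and write
\[
\epsilon=\rho^{1/3},\qquad\lambda=\nu/8\pi\in[1,K/8\pi].
\]
The letter $C$ and the symbol $O(\cdot)$ involve constants that depend only on $K$, and on $M$ in statements where a bound $M$ is fixed. We always take $\epsilon$ sufficiently small in terms of the same quantities.

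\subsection{The exchange term as an effective mass}\label{sec:mass}
Since $|\alpha|\leq\gamma+\sqrt\gamma$, we have $\alpha\in L^1+L^2$. We may thus define
\[
g=\rho_0+\check\gamma,\qquad\Phi=\rho_0+\check\alpha,\qquad\|f\|_V^2=\int V|f|^2dx,
\]
and Plancherel's theorem turns \eqref{functional} into
\begin{equation}\label{position}
\Fcan=\int p^2\gamma\,dp-TS(\gamma,\alpha)+\frac12\nu\rho^2-\nu\rho_0^2+\frac12\|g\|_V^2+\frac12\|\Phi\|_V^2.
\end{equation}
Being the geometric mean of $\gamma+\frac12\pm\alpha$, the quantity $\beta$ is concave in $(\gamma,\alpha)$, and $s$ is concave and increasing. Hence \eqref{position} is convex in $(\gamma,\alpha)$ at fixed $\rho_0$ and $\rho$. It is also invariant under $p\mapsto-p$. Replacing $\gamma$ and $\alpha$ by their even parts therefore takes a minimizing triple to a minimizing triple with the same $\rho_0$. \emph{From now on, $\gamma$ and $\alpha$ are even}, so that $g$ and $\Phi$ are real.

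Let $c=\frac16\int V|x|^2dx=-\frac16\Delta\hV(0)$, which is finite by Fatou's lemma and at most $C$ by \eqref{assumption}. Put $R(p)=\hV(p)-\nu+cp^2$. Then
\begin{equation}\label{R}
0\leq R(p)\leq C\min\{p^2,|p|^3\}.
\end{equation}
Indeed, the lower bound is the inequality $\cos(p\cdot x)\geq1-\frac12(p\cdot x)^2$ integrated against the radial function $V\geq0$. The upper bounds follow from $\hV\leq\nu$ and from Taylor's theorem.

\begin{lemma}[Effective mass]\label{lem:mass}
Let $b=1-c\rho$. For every admissible triple of density $\rho$,
\begin{equation}\label{mass}
\Fcan=b\int p^2\gamma\,dp-TS(\gamma,\alpha)+\nu\rho^2-\nu\rho_0^2+\frac12\|\Phi\|_V^2+X,
\end{equation}
where $0\leq X\leq C\rho\int\min\{p^2,|p|^3\}\gamma\,dp$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the sum of the measure $\gamma\,dp$ and a point mass $\rho_0$ at the origin. It is even and has total mass $\rho$, so
\[
\frac12\|g\|_V^2=\frac12\iint\hV(p-q)\,d\Gamma(p)d\Gamma(q)=\frac12\nu\rho^2-c\rho\int p^2\gamma\,dp+X
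\]
with $X=\frac12\iint R(p-q)\,d\Gamma(p)d\Gamma(q)$. The bounds on $X$ follow from \eqref{R}, because $\phi(p)=\min\{p^2,|p|^3\}$ satisfies $\phi(p-q)\leq8\phi(p)+8\phi(q)$.
\end{proof}

\subsection{The a priori estimate}\label{sec:apriori}
We write $N_T(E)=(e^{E/T}-1)^{-1}$, and denote the critical density of the free gas by
\[
\rfc(T)=\int N_T(p^2)\,dp=\zeta(3/2)(T/4\pi)^{3/2}.
\]
We shall use the Yukawa integral
\begin{equation}\label{yukawa}
\int\Big(\frac1{p^2}-\frac1{p^2+\delta}\Big)e^{ipx}dp=\frac{1-e^{-\sqrt\delta|x|}}{4\pi|x|}\qquad(\delta\geq0),
\end{equation}
whose value at $x=0$ is $\sqrt\delta/4\pi$. We also need the function
\begin{equation}\label{L}
L(z)=\frac1{e^z-1}+\frac12-\frac1z,\qquad L'(z)=\frac1{z^2}-\frac1{4\sinh^2(z/2)}\geq0\qquad(z>0).
\end{equation}

\begin{lemma}[Density outside the condensate]\label{lem:apriori}
If $T>0$ and $(\gamma,\alpha,\rho_0)$ is a minimizing triple with $\rho_0>0$, then
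\begin{equation}\label{apriori}
\rfc(T)\leq(1+c\rho)^{3/2}\rho_\gamma+CT\sqrt{\rho_0}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\delta=3\nu\rho_0$ and $\gamma_*(p)=N_T((1+c\rho)p^2+\delta)$. We claim that $\gamma\geq\gamma_*$ almost everywhere. If not, $\psi=(\gamma_*-\gamma)_+$ has $\rho_\psi=\int\psi\,dp>0$. For small $\theta>0$, consider the triple
\[
\Big(\gamma+\theta\psi,\ \big(1-\theta\rho_\psi/\rho_0\big)\alpha,\ \rho_0-\theta\rho_\psi\Big).
\]
It is admissible and has density $\rho$. We compare its energy with that of the minimizer, term by term in \eqref{position}.
\begin{itemize}
\item The kinetic energy increases by $\theta\int p^2\psi\,dp$, and $-\nu\rho_0^2$ increases by at most $2\nu\rho_0\theta\rho_\psi$.
\item The function $\Phi$ is multiplied by $1-\theta\rho_\psi/\rho_0$, so $\|\Phi\|_V$ does not increase.
\item The function $g$ becomes $g-\theta(\rho_\psi-\check\psi)$. Since $|g|\leq\rho$ and $\check\psi\leq\rho_\psi$, the term $\frac12\|g\|_V^2$ increases by at most
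\[
\theta\rho\int(\nu-\hV)\psi\,dp+O(\theta^2)\leq\theta c\rho\int p^2\psi\,dp+O(\theta^2).
\]
\item Reducing $|\alpha|$ can only raise the entropy. Moreover, $\beta\leq\gamma+\frac12$ gives
\[
\partial_\gamma s(\beta)=\frac{\gamma+\frac12}{\beta}\ln\frac{\beta+\frac12}{\beta-\frac12}\geq\ln\Big(1+\frac1\gamma\Big).
\]
As $\gamma+\theta\psi\leq\gamma_*$ wherever $\psi>0$, the term $-TS$ decreases by at least
\[
\theta T\int\ln(1+1/\gamma_*)\psi\,dp=\theta\int\big((1+c\rho)p^2+\delta\big)\psi\,dp.
\]
\end{itemize}
The total change is at most $-\theta\nu\rho_0\rho_\psi+O(\theta^2)$, which contradicts minimality. This proves the claim.

Since $L$ is increasing, $N_T(p^2)-N_T(p^2+\delta)\leq T/p^2-T/(p^2+\delta)$. By the claim and \eqref{yukawa},
\[
(1+c\rho)^{3/2}\rho_\gamma\geq\int N_T(p^2+\delta)\,dp\geq\rfc(T)-\frac{T\sqrt\delta}{4\pi}.\qedhere
\]
\end{proof}

\subsection{Minimization of a quadratic functional in $\gamma$ and $\alpha$}\label{sec:quadratic}
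For $T>0$, the change of mass in \eqref{mass} amounts to a change of temperature. We introduce the effective temperature $\tau$ and a unit of density $r$ by
\[
\tau=T/b,\qquad r=\tau^2/8\pi.
\]

\begin{lemma}[Bogoliubov's minimization]\label{lem:quadratic}
Let $A>|B|$ and $E=\sqrt{A^2-B^2}$. For all numbers $\gamma\geq0$ and $\alpha$ with $\alpha^2\leq\gamma(\gamma+1)$,
\[
A\gamma+B\alpha-\tau s(\beta)\geq\omega(A,B):=\tfrac12(E-A)+\tau\ln(1-e^{-E/\tau}).
\]
Equality holds for
\begin{equation}\label{gibbs}
\gamma=\partial_A\omega=\frac AE\Big(N_\tau(E)+\frac12\Big)-\frac12,\qquad\alpha=\partial_B\omega=-\frac BE\Big(N_\tau(E)+\frac12\Big).
\end{equation}
\end{lemma}
\begin{proof}
The arithmetic mean of the two numbers $(A\pm B)(\gamma+\frac12\pm\alpha)$ is $A(\gamma+\frac12)+B\alpha$, and their geometric mean is $E\beta$. The convex function $E\beta-\tau s(\beta)$ is minimal at $\beta=N_\tau(E)+\frac12$, where it equals $\omega+A/2$. For \eqref{gibbs}, the two numbers coincide and $\beta$ has this value.
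\end{proof}

Let $U=\widehat{Vw}\in L^2\cap L^\infty$. The scattering equation and Plancherel's theorem give
\begin{equation}\label{scattering}
\widehat{1-w}=\frac{U}{2p^2},\qquad\int\frac{U^2}{2p^2}\,dp=\int Vw(1-w)\,dx=8\pi-\|w\|_V^2.
\end{equation}
From $0\leq Vw\leq V$ and \eqref{R} we also get
\begin{equation}\label{U}
|U|\leq U(0)=8\pi,\qquad0\leq8\pi-U(p)\leq\nu-\hV(p)\leq C\min\{p^2,1\}.
\end{equation}

Given $m=(m_+,m_-)$ with $m_+\geq m_-\geq0$, we put
\[
d=\frac{m_+^2+m_-^2}2,\qquad t=\frac{m_+^2-m_-^2}2,\qquad A(p)=p^2+\tau^2d,\qquad B(p)=rtU(p).
\]
Note that $|B|\leq\tau^2t\leq\tau^2d$, and that
\begin{equation}\label{cubes}
d(m_++m_-)+t(m_+-m_-)=m_+^3+m_-^3.
\end{equation}
Let $\gamma_m$ and $\alpha_m$ be the radial functions that \eqref{gibbs} assigns to $A(p)$ and $B(p)$, and let
\[
\Omega(m)=\int\Big(\omega(A(p),B(p))+\frac{B(p)^2}{4p^2}\Big)dp.
\]
The following lemma is proved in Appendix \ref{app}.

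\begin{lemma}[Expansions for the trial states]\label{lem:integrals}
For $0<\tau\leq1$ and $0\leq m_-\leq m_+\leq M$, we have $\gamma_m\in L^1((1+p^2)dp)$ and
\begin{gather}
\int\gamma_m\,dp=\rfc(\tau)-r(m_++m_-)+O(\tau^{5/2}),\label{exp:density}\\
\check\alpha_m(x)=-rt(1-w(x))-r(m_+-m_-)+O\big(\tau^{5/2}(1+|x|)\big),\label{exp:pairing}\\
\int\min\{p^2,|p|^3\}\gamma_m\,dp\leq C\tau^3,\label{exp:tail}\\
\Omega(m)=\Omega(0)+\tau^2d\,\rfc(\tau)-\tfrac23\tau^2r(m_+^3+m_-^3)+O(\tau^{9/2}).\label{exp:pressure}
\end{gather}
\end{lemma}

\subsection{Energy bounds}\label{sec:energy}
For $T>0$, define dimensionless quantities $\kappa\in\mathbb{R}$, $\sigma\geq0$ and $\cE$ by
\begin{equation}\label{variables}
\rho=\rfc(\tau)-r\kappa,\qquad\rho_0=r\sigma,\qquad\frac{\Fcan-\nu\rho^2}{b}=\Omega(0)+\tau^2r\,\cE.
\end{equation}
The number $\kappa$ depends only on $(T,\rho)$, and minimizing $\Fcan$ at $(T,\rho)$ is the same as minimizing $\cE$. The limiting form of $\cE$ near the transition will be
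\begin{equation}\label{f}
f(\sigma,\kappa)=\frac{(\sigma+\kappa)^3}{12}+\frac{(\sigma+\kappa)\sigma^2}{2(\sigma+\kappa+2)}-\lambda\sigma^2.
\end{equation}

\begin{proposition}[Lower and upper bound]\label{prop:energy}
Let $0<T\leq M\rho^{2/3}$ and $\bar\sigma,\bar\kappa\in[0,M]$. Put $u=\bar\sigma+\bar\kappa$ and $\eta=\bar\kappa-\kappa$.
\begin{enumerate}
\item Every admissible triple of density $\rho$ with $\sigma=\bar\sigma$ satisfies
\[
\cE\geq f(\bar\sigma,\bar\kappa)-\Big(\frac{u^2}4+\frac{\bar\sigma^2}{(u+2)^2}\Big)\eta-C\epsilon.
\]
\item There is a constant $C_1$, depending only on $K$ and $M$, such that for $\eta\geq C_1\epsilon$ some admissible triple of density $\rho$ satisfies
\[
\cE\leq f(\bar\sigma,\bar\kappa)-\lambda\bar\sigma\eta-\tfrac12\lambda\eta^2+C\epsilon(1+\eta^2).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Note that $\sqrt\tau\leq C\epsilon$. We choose $m_\pm=\frac u2\pm\frac{\bar\sigma}{u+2}\in[0,2M]$, for which
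\[
d=\frac{u^2}4+\frac{\bar\sigma^2}{(u+2)^2},\qquad t=\frac{u\bar\sigma}{u+2},\qquad t+m_+-m_-=\bar\sigma.
\]
With \eqref{cubes}, this gives
\begin{equation}\label{algebra}
\begin{aligned}
du-\tfrac23(m_+^3+m_-^3)+t\bar\sigma-\tfrac12t^2&=\tfrac13(m_+^3+m_-^3)+\tfrac12t^2\\
&=f(\bar\sigma,\bar\kappa)+\lambda\bar\sigma^2.
\end{aligned}
\end{equation}

\textit{Step 1: completing the square.} Consider any admissible triple of density $\rho$. By Lemma \ref{lem:mass},
\[
\frac{\Fcan-\nu\rho^2}b=\int p^2\gamma\,dp-\tau S(\gamma,\alpha)+\frac12\|\Phi\|_V^2-\tau^2r\lambda\sigma^2+Y,
\]
where $bY=X+c\rho\big(\frac12\|\Phi\|_V^2-\nu\rho_0^2\big)$. By \eqref{scattering} and the identity $\int Vw\Phi\,dx=8\pi\rho_0+\int U\alpha\,dp$,
\[
\frac12\|\Phi\|_V^2=\frac12\|\Phi-rtw\|_V^2+\int\Big(B\alpha+\frac{B^2}{4p^2}\Big)dp+\tau^2r\Big(t\sigma-\frac{t^2}2\Big).
\]
Lemma \ref{lem:quadratic} shows that
\[
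\int\Big(p^2\gamma+B\alpha+\frac{B^2}{4p^2}\Big)dp-\tau S(\gamma,\alpha)\geq\Omega(m)-\tau^2d\,\rho_\gamma.
\]
We insert $\rho_\gamma=\rfc(\tau)-r(\sigma+\kappa)$ and \eqref{exp:pressure}, and simplify with \eqref{algebra}. The result is
\begin{equation}\label{master}
\begin{aligned}
\cE\geq{}&f(\bar\sigma,\bar\kappa)+d(\sigma-\bar\sigma-\eta)+t(\sigma-\bar\sigma)-\lambda(\sigma^2-\bar\sigma^2)\\
&+\frac{\frac12\|\Phi-rtw\|_V^2+Y}{\tau^2r}+O(\epsilon),
\end{aligned}
\end{equation}
\emph{with equality if} $(\gamma,\alpha)=(\gamma_m,\alpha_m)$. The term $O(\epsilon)$ is the error in \eqref{exp:pressure} divided by $\tau^2r$, so it does not depend on the triple.

\textit{Step 2: lower bound.} As $X\geq0$, we have $Y\geq-C\rho\,r^2\sigma^2$. For $\sigma=\bar\sigma$, the first statement follows from \eqref{master} by dropping the square.

\textit{Step 3: upper bound.} Take $(\gamma_m,\alpha_m,\rho_0)$ with $\rho_0=\rho-\int\gamma_m\,dp$. By \eqref{exp:density},
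\[
\sigma=\bar\sigma+\eta+O(\epsilon),
\]
so this triple is admissible if $\eta\geq C_1\epsilon$ with $C_1$ large enough. By \eqref{exp:pairing} and $t+m_+-m_-=\bar\sigma$,
\[
\Phi(x)-rtw(x)=r\big(\eta+O(\epsilon(1+|x|))\big).
\]
Since $\int V(1+|x|)^2dx\leq C$, it follows that
\[
\frac{\|\Phi-rtw\|_V^2}{2\tau^2r}=\frac\lambda2\eta^2+O(\epsilon(1+\eta)),\qquad\|\Phi\|_V\leq Cr(1+\eta).
\]
Next, $\rho=\rfc(\tau)+r(\eta-\bar\kappa)\leq C\tau^{3/2}(1+\eta)$. Lemma \ref{lem:mass} and \eqref{exp:tail} thus give $X\leq C\tau^{9/2}(1+\eta)$, and therefore $Y\leq C\tau^2r\epsilon(1+\eta^2)$. The equality case of \eqref{master} now yields
\[
\cE\leq f(\bar\sigma,\bar\kappa)+(t-2\lambda\bar\sigma)\eta-\tfrac12\lambda\eta^2+C\epsilon(1+\eta^2).
\]
The second statement follows because $t\leq\bar\sigma\leq\lambda\bar\sigma$.
\end{proof}

\subsection{The limiting problem}\label{sec:limit}
Expanding the cube in \eqref{f} shows that, for $\sigma,\kappa>0$,
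\begin{equation}\label{fQ}
f(\sigma,\kappa)-f(0,\kappa)=\sigma^2\big(Q(\sigma,\kappa)-\lambda\big).
\end{equation}
A condensate therefore lowers $f$ exactly when $\Lambda(\kappa)<\lambda$.

\begin{lemma}[Properties of $\Lambda$]\label{lem:limit}
The minimum in \eqref{Q} is attained, $\Lambda$ is continuous on $(0,\infty)$, and
\begin{equation}\label{slope}
\Lambda(\kappa')-\Lambda(\kappa)\geq\tfrac14(\kappa'-\kappa)\qquad\text{for }\kappa'\geq\kappa>0.
\end{equation}
Moreover, $\Lambda(1.278)<1<\Lambda(1.28)$. Consequently, $\kc$ is well defined, continuous and strictly increasing on $[8\pi,\infty)$, and $1.278<\kc(8\pi)<1.28$.
\end{lemma}
\begin{proof}
As $\sigma\to0$ or $\sigma\to\infty$, we have $Q\to\infty$, locally uniformly in $\kappa>0$. This gives attainment and continuity, and \eqref{slope} follows from $\partial_\kappa Q\geq\frac14$. Direct evaluation shows that $Q(1.83,1.278)<0.9994$. Finally, for all $\sigma>0$,
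\begin{align*}
12\sigma(\sigma+3.28)\big(Q(\sigma,1.28)-1\big)&=\sigma^3+1.12\sigma^2-14.1696\sigma+16.121856\\
&>(\sigma-1.832)^2(\sigma+4.784)\geq0,
\end{align*}
the difference in the strict inequality being $0.002752\sigma+0.065680384$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
The statements about $h_1$ follow from Lemma \ref{lem:limit}, since the prefactor in \eqref{h1} is $1.1642\ldots$. Write $\kc=\kc(\nu)>1$, and let $\sic$ minimize $Q(\cdot,\kc)$. The four terms of $Q(\sic,\kc)$ are positive and add up to $\lambda$. Hence $\kc\leq4\lambda$ and $\kc^2/4\lambda\leq\sic\leq12\lambda$, and
\begin{equation}\label{transversal}
\lambda\sic-\frac{\kc^2}4\geq\frac{\kc\sic}4\geq\frac1{16\lambda}.
\end{equation}
Let $(\gamma,\alpha,\rho_0)$ be a minimizing triple at $(T,\rho)$.\medskip

\textit{Step 1. If $\rho_0>0$ and $T>0$, then $T\leq C\rho^{2/3}$ and $\kappa\leq\kc+C\epsilon$.}

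Lemma \ref{lem:apriori} gives $T^{3/2}\leq C\rho+CT\sqrt\rho$. As $\rho\leq1$, this implies $T\leq C\rho^{2/3}$. For the second bound we may assume that $\kappa>1$, in which case $\rho<\rfc(\tau)\leq C\tau^{3/2}$. Multiplying \eqref{apriori} by $b^{-3/2}=1+O(\rho)$, we find
\[
\rfc(\tau)\leq\rho_\gamma+C\rho^2+C\tau\sqrt{\rho_0},\qquad\text{and so}\qquad\sigma+\kappa\leq C\tau+C\sqrt\sigma.
\]
Since $\kappa>1$ and $\tau$ is small, this forces
\begin{equation}\label{jump}
C^{-1}\leq\sigma\leq C,\qquad\kappa\leq C.
\end{equation}
We can therefore apply Proposition \ref{prop:energy} with an $M$ that depends only on $K$. Its first part with $(\bar\sigma,\bar\kappa)=(\sigma,\kappa)$ bounds the minimal energy from below. Its second part with $(\bar\sigma,\bar\kappa)=(0,\kappa+C_1\epsilon)$ bounds it from above. Together they give
\[
f(\sigma,\kappa)\leq f(0,\kappa)+C\epsilon.
\]
By \eqref{fQ} and the lower bound on $\sigma$ in \eqref{jump},
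\[
\Lambda(\kappa)\leq Q(\sigma,\kappa)\leq\lambda+C\epsilon=\Lambda(\kc)+C\epsilon.
\]
Now \eqref{slope} shows that $\kappa\leq\kc+C\epsilon$.\medskip

\textit{Step 2. If $\rho_0=0$ and $T\leq2\Tfc$, then $T>0$ and $\kappa\geq\kc-C\epsilon$.}

For $T=0$, \eqref{mass} would give $\Fcan\geq\nu\rho^2$, whereas the triple $(0,0,\rho)$ has energy $\frac12\nu\rho^2$. So $T>0$. Put $\eta=\kc-\kappa$; we may assume that $\eta\geq C_1\epsilon$. We apply the first part of Proposition \ref{prop:energy} with $(\bar\sigma,\bar\kappa)=(0,\kc)$, and the second with $(\bar\sigma,\bar\kappa)=(\sic,\kc)$. This gives
\[
f(0,\kc)-\tfrac14\kc^2\eta\leq f(\sic,\kc)-\lambda\sic\eta-\tfrac12\lambda\eta^2+C\epsilon(1+\eta^2).
\]
The two values of $f$ agree by \eqref{fQ}. Using \eqref{transversal}, we obtain
\[
\frac\eta{16\lambda}+\frac\lambda2\eta^2\leq C\epsilon(1+\eta^2),
\]
and so $\eta\leq C\epsilon$ when $\epsilon$ is small.\medskip

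\textit{Step 3. Translation into temperatures.}

Let $z=\tau/\Tfc$, which is at most $C$ in both of the cases above. By \eqref{Tfc} and \eqref{h1}, the definition of $\kappa$ in \eqref{variables} reads
\[
z^{3/2}=1+\frac32h_1(\nu)\frac{\kappa}{\kc}\,\epsilon z^2.
\]
In the case of Step 1, this gives first $z\leq1+C\epsilon$ and then $z^{3/2}\leq1+\frac32h_1(\nu)\epsilon+C\epsilon^2$. In the case of Step 2, it gives first $z\geq1$ and then $z^{3/2}\geq1+\frac32h_1(\nu)\epsilon-C\epsilon^2$. Since $T/\Tfc=bz=z+O(\epsilon^3)$, we conclude that
\begin{align*}
\rho_0>0\quad&\Longrightarrow\quad T\leq\Tfc\big(1+h_1(\nu)\epsilon+C\epsilon^2\big),\\
\rho_0=0\quad&\Longrightarrow\quad T\geq\Tfc\big(1+h_1(\nu)\epsilon-C\epsilon^2\big).
\end{align*}
The cases left out, namely $T=0$ in the first line and $T>2\Tfc$ in the second, are trivial. These implications are the contrapositives of the two assertions of the theorem.
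\end{proof}

\begin{remark}
The bound \eqref{jump} applies on both sides of the threshold, because $\kc>1$. Near the critical temperature, a minimizing triple therefore has either $\rho_0=0$ or $\rho_0\geq C^{-1}\rho^{4/3}a$. This is the jump of the condensate density that was found in \cite{NRS2}.
\end{remark}

\appendix
\section{Approximations to integrals}\label{app}
\begin{proof}[Proof of Lemma \ref{lem:integrals}]
\textit{Step 1: pointwise expansion.} From \eqref{L} and $L(0+)=0$, we have
\[
0\leq L'(z)\leq\frac C{1+z^2},\qquad0\leq L(z)\leq C\min\{z,1\},\qquad0\leq\frac12-L(z)\leq\frac1z.
\]
Since $A\pm B\geq p^2$ and $A-E=B^2/(A+E)$, we also have
\begin{equation}\label{AE}
p^2\leq E\leq A\leq p^2+C\tau^2,\qquad0\leq\frac AE-1\leq\min\Big\{\frac{C\tau^2}E,\frac{B^2}{2p^4}\Big\}.
\end{equation}
Inserting $N_\tau(E)+\frac12=\tau/E+L(E/\tau)$ into \eqref{gibbs} gives
\begin{align*}
\gamma_m+\frac12&=\frac\tau2\Big(\frac1{A+B}+\frac1{A-B}\Big)+\frac AEL(E/\tau),\\
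\alpha_m&=\frac\tau2\Big(\frac1{A+B}-\frac1{A-B}\Big)-\frac BEL(E/\tau).
\end{align*}
We simplify these expressions up to errors bounded by multiples of
\[
J(p)=\min\{\tau^2/p^2,\tau^3/p^4\},\qquad\text{for which}\quad\int J\,dp\leq C\tau^{5/2}.
\]
First, $A(p)\pm B(0)=p^2+\tau^2m_\pm^2$, so \eqref{U} implies
\[
\Big|\frac\tau{A\pm B}-\frac\tau{p^2+\tau^2m_\pm^2}\Big|\leq C\tau^3\frac{\min\{p^2,1\}}{p^4}\leq CJ.
\]
Second, by \eqref{AE} and the bounds on $L$ and $L'$,
\begin{align*}
0\leq\frac AEL(E/\tau)-L(p^2/\tau)&=\Big(\frac AE-1\Big)L(E/\tau)+\big(L(E/\tau)-L(p^2/\tau)\big)\\
&\leq C\min\{\tau,\tau^3/p^4\}\leq CJ.
\end{align*}
Third,
\[
0\leq\frac1{2p^2}-\frac{L(E/\tau)}E=\frac{E-p^2}{2p^2E}+\frac{\frac12-L(E/\tau)}E\leq C\min\Big\{\frac1{p^2},\frac\tau{p^4}\Big\},
\]
which is $O(J)$ after multiplication by $|B|\leq C\tau^2$. With
\[
G_\pm(p)=\frac\tau2\Big(\frac1{p^2}-\frac1{p^2+\tau^2m_\pm^2}\Big),
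\]
we have shown that
\begin{equation}\label{pointwise}
\begin{aligned}
\gamma_m&=N_\tau(p^2)-G_+-G_-+O(J),\\
\alpha_m&=-\frac B{2p^2}-G_++G_-+O(J).
\end{aligned}
\end{equation}

\textit{Step 2: density, pairing and tail.} By \eqref{yukawa}, $\check G_\pm(x)=rm_\pm+O(\tau^3|x|)$. By \eqref{scattering}, the inverse Fourier transform of $B/2p^2$ is $rt(1-w)$. Hence \eqref{pointwise} implies \eqref{exp:density} and \eqref{exp:pairing}. Next, \eqref{gibbs} and \eqref{AE} give
\[
\gamma_m\leq\Big(1+\frac{C\tau^2}{p^2}\Big)N_\tau(p^2)+\frac{B^2}{4p^4}.
\]
The integral of the first term against $|p|^3$ is $O(\tau^3)$, by scaling. The integral of the second against $p^2$ is $O(\tau^4)$, by \eqref{scattering}. This proves \eqref{exp:tail}, and with it $\gamma_m\in L^1((1+p^2)dp)$.

\textit{Step 3: the expansion of $\Omega$.} For $0\leq\theta\leq1$, replacing $m$ by $\sqrt\theta\,m$ multiplies $d$ and $B$ by $\theta$. According to \eqref{gibbs}, the $\theta$-derivative of the integrand of $\Omega(\sqrt\theta\,m)$ is
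\[
\tau^2d\,\gamma_{\sqrt\theta m}+B\Big(\alpha_{\sqrt\theta m}+\frac{\theta B}{2p^2}\Big).
\]
By \eqref{pointwise}, this is bounded in $L^1(dp)$ uniformly in $\theta$, so we may integrate over $p$ first. The first term is covered by \eqref{exp:density}. By Plancherel's theorem and \eqref{exp:pairing}, the second contributes
\[
rt\int Vw\big(\check\alpha_{\sqrt\theta m}+\theta rt(1-w)\big)dx=-\tau^2r\sqrt\theta\,t(m_+-m_-)+O(\tau^{9/2}).
\]
In view of \eqref{cubes}, the two contributions add up to
\[
\tau^2d\,\rfc(\tau)-\tau^2r\sqrt\theta\,(m_+^3+m_-^3)+O(\tau^{9/2}).
\]
Integrating over $\theta\in[0,1]$ gives \eqref{exp:pressure}.
\end{proof}

\end{document}
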